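\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Periodic data rigidity on $\T^3$]{A short proof of periodic data rigidity for Anosov diffeomorphisms of the three dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolev and Guysinsky proved that a conjugacy between partially hyperbolic $C^2$ Anosov diffeomorphisms of $\T^3$ is $C^{1+\nu}$ whenever it preserves the eigenvalues at periodic points. We give a short proof of the local and the global form of their theorem. It uses no invariant measures, no Journ\'e lemma and no outside result on integrability of the central distribution.
\end{abstract}
\maketitle

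\section{Introduction}

Let $f$ and $g$ be Anosov diffeomorphisms of a compact manifold and let $h$ be a homeomorphism with
$$h\circ f=g\circ h.$$
Structural stability provides such an $h$ whenever $g$ is $C^1$ close to $f$. It is always H\"older continuous but is rarely smooth. Indeed, if $h$ is a diffeomorphism and $f^p(x)=x$, then by the chain rule $Df^p(x)$ and $Dg^p(h(x))$ have equal eigenvalues. When this equality holds at all periodic points, $f$ and $g$ are said to have the same \emph{periodic data} (p.~d.).

Is this necessary condition also sufficient?

It is sufficient on $\T^2$ and is not on $\T^d$, $d\ge4$; see \cite{L} and the references there. On $\T^3$ Gogolev and Guysinsky \cite{GG} proved sufficiency for partially hyperbolic diffeomorphisms. Their method was extended to higher dimensions in \cite{G}. Later papers on $\T^3$, such as \cite{YG} and \cite{MP}, quote their theorem, and we know of no other proof that covers an arbitrary pair of nonlinear diffeomorphisms.

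We keep the plan of \cite{GG}, which is to show that $h$ respects three one dimensional foliations and is smooth along each. Four of its steps are replaced by simpler ones.
\begin{itemize}
\item Smoothness along a foliation is obtained in \cite{GG} from a Lipschitz estimate, a Pesin--Sinai measure, a Hopf argument and a transitive point. We use a maximum principle.
\item Matching of the strong unstable foliations takes three claims and a geometric case analysis in \cite{GG}. We solve one functional equation.
\item Journ\'e's regularity lemma is replaced by a first order expansion.
\item The global theorem of \cite{GG} depends on the quasi-isometry theorem of Brin, Burago and Ivanov \cite{BBI}. We prove directly the one inequality that is needed.
\end{itemize}
Borrowed ideas are credited where they occur.

\section{Formulation of the main result}

The diffeomorphisms $f$ and $g$ are $C^2$ throughout. The two statements below are Theorems 1 and 2 of \cite{GG}.

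\begin{theorem}
Every hyperbolic automorphism $L$ of $\T^3$ with real eigenvalues has a $C^1$-neighborhood $\mathcal U$ with the following property. If $f,g\in\mathcal U$ have the same p.~d., then the conjugacy between them is a $C^{1+\nu}$ diffeomorphism for some $\nu>0$.
\end{theorem}

We call an Anosov diffeomorphism $f$ of $\T^3$ \emph{partially hyperbolic} if there are invariant line bundles with $T\T^3=E_f^s\oplus E_f^{wu}\oplus E_f^{su}$ and constants $C>0$, $0<\alpha<1<\tilde\beta<\beta<\gamma$ such that
\begin{equation}\label{ph}
\begin{gathered}
\|Df^nv^s\|\le C\alpha^n,\qquad \|Df^nv^{su}\|\ge C^{-1}\gamma^n,\\
C^{-1}\tilde\beta^n\le\|Df^nv^{wu}\|\le C\beta^n
\end{gathered}
\end{equation}
for all $n>0$ and all unit vectors $v^\sigma\in E_f^\sigma$.

\begin{theorem}
Let $f$ and $g$ be partially hyperbolic Anosov diffeomorphisms of $\T^3$, possibly with different constants in \eqref{ph}. Let $h\circ f=g\circ h$, where $h$ is a homeomorphism homotopic to the identity. If $f$ and $g$ have the same p.~d., then $h$ is a $C^{1+\nu}$ diffeomorphism for some $\nu>0$.
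\end{theorem}

\begin{remark}
The case of a two dimensional stable bundle is covered by passing to inverses.
\end{remark}

\section{Scheme of the proof}

Let $f$, $g$, $h$ be as in Theorem 2. We use the following classical facts; see \cite[Chapters 18 and 19]{KH} and \cite{P}.
\begin{itemize}
\item[(F1)] (Franks, Manning) There are a hyperbolic automorphism $L$ and a homeomorphism $\phi_f$ homotopic to the identity with $f\circ\phi_f=\phi_f\circ L$. Conjugacies between Anosov diffeomorphisms are H\"older and respect the stable and unstable foliations.
\item[(F2)] The bundles $E_f^\sigma$ are H\"older. The bundles $E_f^s$ and $E_f^{su}$ are uniquely integrable, and their leaves are injectively immersed lines.
\item[(F3)] (Livshitz) A positive H\"older function whose product over every periodic orbit of $L$ is $1$ has the form $(P\circ L)/P$, with $P$ positive and H\"older.
\end{itemize}

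The characteristic polynomial of $L$ is a cubic without rational roots, so it is irreducible. Hence the eigenvalues of $L$ are simple and \emph{every eigenline is dense in $\T^3$}. We denote the unstable plane of $L$ by $E$.

Put $\phi_g=h\circ\phi_f$, and label both $\phi_f(x)$ and $\phi_g(x)$ by $x$. In these \emph{linear coordinates} $f$ and $g$ become $L$, the map $h$ becomes the identity, and the unstable leaves of both diffeomorphisms become the planes $x+E$. Tangent vectors, forms, lengths of curves and smoothness always refer to the original smooth structures. We lift maps and leaves to $\R^3$ without changing notation; there $\phi_f-\mathrm{id}$ and $\phi_g-\mathrm{id}$ are bounded. Whatever is said about $f$ applies also to $g$.

Passing to the cover $\R^3/2\mathbb Z^3$ and to the squares of $f,g,L$ affects neither the hypotheses nor the conclusion. So we may assume that the real eigenvalues of $L$ are positive, and that the six line bundles have invariant orientations. Choose H\"older vector fields $X_f^\sigma$, $X_g^\sigma$ spanning them, $\sigma=s,wu,su$. By \eqref{ph} the three multipliers at a periodic point increase in the order $s,wu,su$, so those of $f$ and $g$ agree in each direction. By (F3) we can multiply $X_g^\sigma$ by a positive H\"older function so that
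\begin{equation}\label{frames}
Df\,X_f^\sigma(x)=a^\sigma(x)X_f^\sigma(Lx),\qquad Dg\,X_g^\sigma(x)=a^\sigma(x)X_g^\sigma(Lx)
\end{equation}
with \emph{the same} positive H\"older function $a^\sigma$. This is the only use of p.~d.

In Lemmas 1--4 we assume, for both $f$ and $g$, that
\begin{equation}\label{gap}
\text{the spectral radius of $L$ is greater than $\beta$.}
\end{equation}
In Theorem 1 the eigenvalues of $L$ have distinct moduli, because those of $L^2$ are simple. So, after passing to inverses if necessary, \eqref{ph} and \eqref{gap} hold throughout a small $\mathcal U$.

\begin{lemma}
The automorphism $L$ has eigenvalues $0<\lambda_1<1<\lambda_2<\lambda_3$, with eigenvectors $e_1,e_2,e_3$. In linear coordinates the integral curves of $X_f^{wu}$ are the lines parallel to $e_2$.
\end{lemma}

Thus each $X_f^\sigma$ is uniquely integrable and generates a continuous flow $\Psi_{f,\sigma}^t$. We call its orbits, viewed in linear coordinates, the \emph{$\sigma$-leaves} of $f$. For $\sigma=s$ and $\sigma=wu$ they are the lines parallel to $e_1$ and $e_2$, so they are the same for $f$ and $g$.

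\begin{lemma}
Let $Z_+,Z_-\subset\T^3$ be nonempty closed $L$-invariant sets, each a union of $\sigma$-leaves of $f$. Then $Z_+\cap Z_-\ne\varnothing$.
\end{lemma}

\begin{remark}
This is an easy substitute for minimality of the strong unstable foliation, which is a much harder matter. See \cite{RU} and \cite{ACW} for related results.
\end{remark}

\begin{lemma}
If $f$ and $g$ have the same $\sigma$-leaves, then there is a constant $c_\sigma\ne0$ such that $h\circ\Psi_{f,\sigma}^t=\Psi_{g,\sigma}^{c_\sigma t}\circ h$ for all $t$.
\end{lemma}

\begin{lemma}
The diffeomorphisms $f$ and $g$ have the same $su$-leaves.
\end{lemma}

These lemmas give the regularity of $h$. Return to the original coordinates and fix a point $p$. For $t=(t_s,t_{wu},t_{su})$ let
$$F(t)=\Psi_{f,s}^{t_s}\circ\Psi_{f,wu}^{t_{wu}}\circ\Psi_{f,su}^{t_{su}}(p),$$
$$Mt=\sum_\sigma t_\sigma X_f^\sigma(p),\qquad Nt=\sum_\sigma c_\sigma t_\sigma X_g^\sigma(h(p)).$$
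The linear maps $M$ and $N$ are invertible. The vector fields are continuous, so by Lemmas 3 and 4
$$F(t)=p+Mt+o(|t|),\qquad h(F(t))=h(p)+Nt+o(|t|).$$
Every $q$ near $p$ equals $F(t)$ for some $t=O(|q-p|)$. To see this, apply Brouwer's theorem to $t\mapsto t+M^{-1}(q-F(t))$ on the ball $|t|\le2|M^{-1}(q-p)|$. Hence $h$ is differentiable at $p$ with $Dh(p)=NM^{-1}$. This matrix is invertible and H\"older in $p$, so $h$ is a $C^{1+\nu}$ diffeomorphism.

This proves Theorem 1. For Theorem 2 it remains to remove the assumption \eqref{gap}.

\begin{lemma}
For every partially hyperbolic Anosov diffeomorphism $f$ of $\T^3$, the spectral radius of $L$ is at least $\gamma$.
\end{lemma}

Lemma 1 is proved in Section 4.1. Section 4.2 constructs a function $u_f$ on which the remaining proofs rest. Lemmas 2 and 3 are proved in Section 4.3, Lemma 4 in Section 4.4, and Lemma 5 in Section 4.5.

\section{Proof of Theorems 1 and 2}

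\subsection{Weak unstable foliation}

We compare growth rates, as in \cite{B} and \cite[Section 4.1]{GG}.

\begin{proof}[Proof of Lemma 1]
By Peano's theorem $X_f^{wu}$ has an integral curve through every point. Let an arc of such a curve go from $x$ to $x+v$. The length of its image under $f^n$ is $O(\beta^n)$ as $n\to+\infty$ and is bounded as $n\to-\infty$. Since $\phi_f-\mathrm{id}$ is bounded, the same is true of $|L^nv|$. Therefore $v$ lies in
\begin{equation}\label{slow}
V=\{v\in E:\ |L^nv|=O(\beta^n)\text{ as }n\to+\infty\}.
\end{equation}
So the invariant subspace $V$ is nonzero, and $V\ne E$ by \eqref{gap}. Thus $V$ is an eigenline $\R e_2$ with eigenvalue $\lambda_2\le\beta$, and the other eigenvalue of $L|_E$ is $\lambda_3>\beta$.

Every integral curve stays in a line parallel to $e_2$. Being locally injective, it covers an open interval of that line. Hence these lines are $C^1$ curves tangent to $X_f^{wu}$, and there are no other integral curves.
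\end{proof}

\subsection{An affine coordinate on unstable leaves}

Let $\sigma=wu$ or $su$ and write $a=a^\sigma$. Following \cite[Section 4.2]{GG}, for $y-x\in E$ we set
\begin{equation}\label{rho}
\rho(x,y)=\prod_{n\ge1}\frac{a(L^{-n}x)}{a(L^{-n}y)}.
\end{equation}
The product converges locally uniformly because $a$ is H\"older. So $\rho$ is positive and continuous, and
$$\rho(x,x)=1,\qquad\rho(x,z)=\rho(x,y)\rho(y,z),\qquad\rho(Lx,Ly)=\frac{a(x)}{a(y)}\,\rho(x,y).$$
Note that $\rho$ is the same for $f$ and $g$.

Let $\omega_f^s,\omega_f^{wu},\omega_f^{su}$ be the $1$-forms dual to $X_f^s,X_f^{wu},X_f^{su}$. For a piecewise $C^1$ path $\Gamma$ from $x$ to $y$ in an unstable leaf of $f$ put
$$I_f^\sigma(\Gamma)=\int_\Gamma\rho(x,\cdot)\,\omega_f^\sigma.$$
We have $f^*\omega_f^\sigma=a\,\omega_f^\sigma$ by \eqref{frames}. Hence, if $\Gamma'$ starts at $y$,
\begin{equation}\label{I}
I_f^\sigma(\Gamma*\Gamma')=I_f^\sigma(\Gamma)+\rho(x,y)I_f^\sigma(\Gamma'),\qquad I_f^\sigma(f\Gamma)=a(x)I_f^\sigma(\Gamma).
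\end{equation}

In the rest of this section $\sigma=wu$. The next claim is an integrated form of the known smoothness of strong holonomies inside unstable leaves \cite{PSW}; compare also \cite{KS}.

\begin{claim}
The integral $I_f^{wu}(\Gamma)$ depends only on the endpoints $x,y$ of $\Gamma$, and it depends on them continuously.
\end{claim}

\begin{proof}
Let $A_n(x)=a(L^{-1}x)\cdots a(L^{-n}x)$. At a point $z\in\Gamma$ the map $Df^{-n}$ multiplies the $X_f^{wu}$ component of a vector by $1/A_n(z)$, and $A_n(x)/A_n(z)$ is uniformly bounded by the convergence of \eqref{rho}. It multiplies the $X_f^{su}$ component by $O(\gamma^{-n})$, and $A_n(x)=O(\beta^n)$. So $f^{-n}\Gamma$ has length $O(1/A_n(x))$, which tends to $0$.

Let $p_n=\phi_f(L^{-n}x)$ and $q_n=\phi_f(L^{-n}y)$ be the endpoints of $f^{-n}\Gamma$ in the original coordinates. Along this path the form $\rho(L^{-n}x,\cdot)\,\omega_f^{wu}$ differs by $o(1)$ from the constant form $\omega_f^{wu}(p_n)$. By \eqref{I},
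$$I_f^{wu}(\Gamma)=A_n(x)\,I_f^{wu}(f^{-n}\Gamma)=A_n(x)\,\big\langle\omega_f^{wu}(p_n),\,q_n-p_n\big\rangle+o(1).$$
The main term is a continuous function of $x$ and $y$ alone. The error is uniform over paths of bounded length, and such paths join all pairs with $|y-x|$ bounded.
\end{proof}

Denote the integral by $u_f(x,y)$. The function $(x,v)\mapsto u_f(x,x+v)$ is continuous on $\T^3\times E$. By \eqref{I} and the Claim it has the following properties.
\begin{itemize}
\item[(U1)] $u_f(x,z)=u_f(x,y)+\rho(x,y)\,u_f(y,z)$.
\item[(U2)] $u_f(Lx,Ly)=a(x)\,u_f(x,y)$.
\item[(U3)] On the unstable leaf of $x$ the function $u_f(x,\cdot)$ is $C^1$, with nowhere vanishing differential $\rho(x,\cdot)\,\omega_f^{wu}$. In particular it is constant on $su$-leaves and strictly increasing along integral curves of $X_f^{wu}$.
\end{itemize}
So far this section has used neither \eqref{gap} nor Lemma 1. With Lemma 1 we obtain one more property.
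\begin{itemize}
\item[(U4)] The $su$-leaf of $f$ through $x$ is the zero set of $u_f(x,\cdot)$. It is a graph $\{x+re_3+b(x,r)e_2:\ r\in\R\}$ with $b(x,\cdot)$ continuous.
\end{itemize}
Indeed, by (U3) the zero set contains the leaf and meets each line parallel to $e_2$ at most once. So the $e_3$ coordinate is strictly monotone along the flow $\Psi_{f,su}^t$. By compactness its increment in unit time is bounded away from zero. Hence the leaf meets every line in $x+E$ parallel to $e_2$, and (U4) follows.

\subsection{The maximum principle}

\begin{proof}[Proof of Lemma 2]
For $\sigma=s$ and $\sigma=wu$ all leaves are dense. Let $\sigma=su$ and suppose that $Z_+$ and $Z_-$ are disjoint. Then the set of differences $Z_+-Z_-\subset\T^3$ is compact, $L$-invariant and misses $0$. It contains no segment parallel to $e_2$, since otherwise it would contain arbitrarily long ones, and hence a dense line.

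For $x\in Z_+$ and $y\in Z_-$ this set contains the path
$$r\mapsto x-y+\big(b(x,r)-b(y,r)\big)e_2,$$
which is therefore constant. Thus $b(x,\cdot)=b(y,\cdot)$. So the leaf through $x\in Z_+$ is $x+G$, with a graph $G\subset E$ that does not depend on $x$. For $v\in G$ the points $x$ and $x+v$ have the same leaf, so $v+G=G$. A continuous graph with this property is a line. It is $L$-invariant because $Z_+$ is, so it is an eigenline and is dense. Hence $Z_+=\T^3$, a contradiction.
\end{proof}

The next proof is a uniqueness argument of Perron--Frobenius type. A related uniqueness theorem for leafwise measures is in \cite[Section 9]{GL}. When one of the diffeomorphisms is linear, a different proof without measures is given in \cite{ML}.

\begin{proof}[Proof of Lemma 3]
Let $\sigma=wu$ or $su$. For $\sigma=s$ the same argument applies to the inverses, with the stable line in place of $E$.

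By an arc $[x,y]$ we mean an orbit segment of $\Psi_{f,\sigma}^t$ of duration $T>0$. It is also a segment of a $\sigma$-leaf of $g$, so we may put
$$Q(x,y)=\frac{I_g^\sigma([x,y])}{I_f^\sigma([x,y])}.$$
This is a continuous nowhere zero function of $(x,T)\in\T^3\times(0,\infty)$. By \eqref{I} it satisfies $Q(Lx,Ly)=Q(x,y)$. Every arc has an iterate with $1\le T\le\max a^\sigma$, and such arcs form a compact set. So $Q$ attains its maximum $Q_+$ and its minimum $Q_-$.

If $y$ is an interior point of $[x,z]$, then by \eqref{I} the number $Q(x,z)$ is an average of $Q(x,y)$ and $Q(y,z)$ with the positive weights $I_f^\sigma([x,y])$ and $\rho(x,y)I_f^\sigma([y,z])$. So if $Q=Q_\pm$ on some arc, then $Q=Q_\pm$ on all of its subarcs.

Let $Z_\pm$ be the union of the leaves on all of whose arcs $Q=Q_\pm$. This set is closed and $L$-invariant. It is nonempty: the forward iterates of an arc with $Q=Q_\pm$ become arbitrarily long, and any limit point of their midpoints lies in $Z_\pm$. By Lemma 2 the sets $Z_+$ and $Z_-$ meet. Hence $Q$ is a constant $c_\sigma\ne0$.

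Write $h\circ\Psi_{f,\sigma}^t(p)=\Psi_{g,\sigma}^{\tau(t)}\circ h(p)$. Since $\rho(x,y)\to1$ as $y\to x$, the integral $I^\sigma$ over a short arc is asymptotic to its signed duration. So the identity $Q\equiv c_\sigma$ gives $\tau'\equiv c_\sigma$, that is, $\tau(t)=c_\sigma t$.
\end{proof}

\subsection{Matching of the strong unstable foliations}

The idea of spreading a mismatch along a dense weak leaf comes from \cite[Claim 1]{GG}. Gan and Shi \cite{GS} use it when the weak multiplier is constant. In the proof below a mismatch forces that multiplier to be constant, and also determines its value.

\begin{proof}[Proof of Lemma 4]
Here $a=a^{wu}$, and $\rho$ is the corresponding product \eqref{rho}. Put
$$w=u_g-c_{wu}u_f.$$
By (U4) it suffices to show that $w\equiv0$. The function $w$ satisfies (U1) and (U2). By Lemma 3 for $\sigma=wu$, it vanishes when $y-x\in\R e_2$.

For $v\in E$ let $w_v(x)=w(x,x+v)$, a continuous function on $\T^3$. Compute $w(x,x+v+te_2)$ by (U1), first through $x+v$ and then through $x+te_2$. This gives
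\begin{equation}\label{parallel}
w_v(x)=\rho(x,x+te_2)\,w_v(x+te_2).
\end{equation}
Suppose that some $P=w_{v_0}$ is not identically zero. Lines parallel to $e_2$ are dense, so by \eqref{parallel} the function $P$ has no zeros. For the same reason each ratio $w_v/P$, being constant on these lines, is constant. Thus
$$w_v=k(v)P,$$
where $k\colon E\to\R$ is continuous, $k(v_0)=1$ and $k(e_2)=0$.

Let $\mu=k(Lv_0)$. Then (U2) with $y=x+v_0$ reads
\begin{equation}\label{cob}
a(x)=\mu\,\frac{P(Lx)}{P(x)}.
\end{equation}
So the product \eqref{rho} telescopes to $\rho(x,y)=P(x)/P(y)$, and (U1) becomes
$$k(v+v')=k(v)+k(v').$$
Hence $k$ is a linear functional with kernel $\R e_2$, and therefore $\mu=k(Lv_0)=\lambda_3$. At the fixed point $x=0$ formula \eqref{cob} gives $a(0)=\lambda_3$. But $a(0)\le\beta<\lambda_3$ by \eqref{ph} and \eqref{gap}, a contradiction.
\end{proof}

\subsection{The global case}

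Lemma 5 also follows from \cite{BBI}. The proof below borrows from \cite{BI} the idea of sliding central curves along stable leaves. It uses only (U1)--(U3) and the fact that integral curves of $X_f^{wu}$ stay in unstable leaves, which is part of \eqref{slow}. None of these depends on \eqref{gap}.

\begin{proof}[Proof of Lemma 5]
Write $u=u_f$.

\smallskip
\noindent\textbf{Step 1.} \emph{There is a nonzero $e\in E$ such that each function $u(x,\cdot)$ is monotone on the lines parallel to $e$.}

Call $(x,y)$ a weak pair of duration $T>0$ if an integral curve of $X_f^{wu}$ runs from $x$ to $y$ in time $T$. On weak pairs with $1\le T\le2$ the vector $y-x$ is bounded and $u(x,y)$ is bounded below by a positive constant. By uniform continuity there is $\varepsilon>0$ such that for these pairs
$$u(x+z,y+z)>0\qquad\text{whenever }z\in\R^3,\ |z|<\varepsilon.$$
By subdivision and (U1) the same holds for all weak pairs with $T\ge1$.

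Fix a weak pair $(x_0,x_0+v_0)$, and let $z$ lie on the stable line of $L$. For large $n$ the $n$-th iterate of the pair has duration at least $1$, and $|L^nz|<\varepsilon$. So $u(x_0+z,x_0+z+v_0)>0$ by (U2). As the stable line is dense, the nonzero vector $v_0$ belongs to
$$S=\{v\in E:\ u(x,x+v)\ge0\text{ for all }x\}.$$
This set is closed. By (U1) and (U2) it is stable under addition and under $L^{-1}$, so it contains $mL^{-n}v_0$ for all $m,n\ge0$. Since $L^{-n}v_0\to0$, it contains the ray spanned by any limit point $e$ of $L^{-n}v_0/|L^{-n}v_0|$. Monotonicity now follows from (U1).

\smallskip
\noindent\textbf{Step 2.} \emph{Growth of $su$-arcs.}

Let $D(x)=\Psi_{f,su}^1(x)-x\in E$, computed in linear coordinates. This is a continuous nowhere zero function on $\T^3$. We will find an $su$-arc, with endpoints differing by a vector $v$, whose $n$-th iterate has duration $T_n$ satisfying
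\begin{equation}\label{growth}
|L^nv|\ge\delta T_n-K
\end{equation}
for some constants $\delta,K>0$. This proves the lemma, because $T_n\ge\mathrm{const}\cdot\gamma^n$ by \eqref{ph}.

Suppose first that $D(x)$ is never parallel to $e$. Let $\ell$ be a linear functional on $E$ with kernel $\R e$. Then $\ell\circ D$ has constant sign and is bounded away from zero. Summing it over subarcs of unit duration gives \eqref{growth} for every $su$-arc.

Suppose now that $v=D(x)$ is parallel to $e$ for some $x$. The function $u(x,\cdot)$ vanishes at $x$ and at $x+v$, so by Step 1 it vanishes on the straight segment between them. By (U3) the components of its zero set are $su$-leaves. So this segment is an $su$-arc, and so are its iterates, which are straight as well. Along a straight $su$-arc the displacements $D$ of consecutive unit subarcs point in the same direction. Hence \eqref{growth} holds with $\delta=\min|D|$.
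\end{proof}

\subsection{Final remarks}

The $C^2$ assumption enters only through the H\"older continuity of the derivatives and of the invariant bundles. So the proof also works for $C^{1+\epsilon}$ diffeomorphisms.

The exponent $\nu$ is the H\"older exponent of the explicit derivative $NM^{-1}$ found in Section 3. We have not tried to optimize it, and the argument says nothing about higher regularity of $h$.

\end{document}
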